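\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Centralizers of finite rank]
{Profinite groups in which centralizers have finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky and Zalesskii conjectured that if all nontrivial elements of a profinite group $G$ have centralizers of finite rank, then $G$ is pro-$p$ or of finite rank. We disprove this, even for 2-generator groups involving only two primes (Theorem \ref{main1}), and show that the only obstruction is the presence of free abelian pro-$p$ subgroups of unbounded rank (Theorem \ref{main2}). As a consequence, if the centralizers are virtually of rank at most $r$, then $G$ is virtually pro-$p$ or virtually of rank at most $r$ (Theorem \ref{main3}). This bound is best possible.
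\end{abstract}

\maketitle

\section{Introduction}

A restriction on the centralizers in a profinite group tends to pass to the whole group, unless the group is close to being pro-$p$. For example, a profinite group whose nontrivial elements have abelian centralizers is virtually abelian or virtually pro-$p$ \cite{szz}. Results of the same kind are known for pronilpotent centralizers \cite{acn} and for soluble centralizers of bounded derived length \cite{st}. Pro-$p$ groups have to be set aside, because free pro-$p$ groups have procyclic centralizers.

This paper is about restrictions on the rank. A profinite group has rank at most $r$ if all its closed subgroups are topologically $r$-generated. Shumyatsky and Zalesskii \cite{sz} proved that if all nontrivial elements of a profinite group $G$ have virtually procyclic centralizers, then $G$ is virtually pro-$p$ or virtually procyclic. They also proved a variant modelled on hyperbolic groups, and proposed the following \cite[Conjecture 1.4]{sz}.

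\medskip
\noindent{\sc Conjecture.} {\it A profinite group whose nontrivial elements all have centralizers of finite rank is either a pro-$p$ group or a group of finite rank.}
\medskip

The closest earlier result is due to Shumyatsky \cite{shu}. He confirmed the conjecture when all the centralizers have rank at most a fixed number $r$, and showed that $G$ is then virtually pro-$p$ or virtually of rank at most $r+1$. Our first theorem shows that in general the conjecture is false. As usual, $\pi(G)$ is the set of primes dividing the order of $G$.

\begin{theorem}\label{main1}
Let $\pi$ be any set of at least two primes. There is a 2-generator torsion-free prosoluble group $G$ with $\pi(G)=\pi$ such that
\begin{enumerate}
\item[(i)] the centralizer of each nontrivial element is virtually abelian and has finite rank;
\item[(ii)] $G$ has infinite rank, is not virtually soluble, and is not virtually pro-$p$ for any prime $p$.
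\end{enumerate}
If $\pi=\{p,q\}$, one can take $G=P\rtimes\Z_q$ with $P$ a pro-$p$ group. If $\pi$ is infinite, one can take $G$ with all Sylow subgroups abelian of finite rank.
\end{theorem}

The same groups show that abelian centralizers cannot be replaced by virtually abelian ones in \cite{szz}. They also show that the bound on the derived length cannot be removed from \cite[Theorem 1.2]{st}, which says that a prosoluble group with soluble centralizers of bounded derived length is soluble or virtually pro-$p$.

We next determine exactly when the conclusion of the conjecture holds. Let $t(G)$ be the supremum of the integers $n$ such that $G$ has a subgroup isomorphic to $\Z_p^n$ for some prime $p$.

\begin{theorem}\label{main2}
Let $G$ be a profinite group whose nontrivial elements have centralizers of finite rank, and assume that $G$ is not pro-$p$ for any prime $p$. Then $G$ has finite rank if and only if $t(G)$ is finite.
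\end{theorem}

This criterion allows us to extend both main theorems of \cite{sz} from rank one to arbitrary rank.

\begin{theorem}\label{main3}
Let $r\geq1$, and let $G$ be a profinite group whose nontrivial elements have centralizers that are virtually of rank at most $r$. Then $G$ is virtually pro-$p$ for some prime $p$ or virtually of rank at most $r$. Moreover, $G$ is a pro-$p$ group or has finite rank.
\end{theorem}

\begin{theorem}\label{main4}
Let $r\geq1$, and let $G$ be a profinite group without infinite abstract locally finite subgroups. Assume that the elements of infinite order have centralizers that are virtually of rank at most $r$. Then $G$ is virtually pro-$p$ for some prime $p$ or has an open torsion-free subgroup of rank at most $r$.
\end{theorem}

For $r=1$ Theorem \ref{main3} gives \cite[Theorem 1.2 and Corollary 1.3]{sz}, and Theorem \ref{main4} gives \cite[Theorem 1.1]{sz} (see Remark \ref{lf}). Theorem \ref{main3} also weakens the hypothesis of \cite{shu} and lowers the bound $r+1$ obtained there to $r$. The group $\Z_p^r\times\Z_q^r$ shows that it cannot be lowered further.

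The question was raised in \cite{shu} whether, under the hypothesis of that paper, the rank of $G$ itself is bounded in terms of $r$. The answer is positive.

\begin{corollary}\label{corr}
Let $G$ be a profinite group whose nontrivial elements have centralizers of rank at most $r$. If $G$ is not pro-$p$ for any prime $p$, then the rank of $G$ is bounded in terms of $r$ only.
\end{corollary}

We do not know whether a counterexample to the conjecture can have nontrivial elements of finite order.

The classification of finite simple groups is needed only for Corollary \ref{corr}. Elsewhere the Feit--Thompson theorem \cite{ft} suffices.

\section{Preliminaries}

Subgroups of profinite groups are closed unless they are called abstract or locally finite. Homomorphisms and actions are continuous, and generation is topological. We write $O_\pi(K)$ for the largest normal pro-$\pi$ subgroup of $K$ and $F(K)$ for the largest normal pronilpotent subgroup. The class of groups of finite rank is closed under extensions.

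The two parts of the first theorem are due to Zelmanov \cite{ze} and to Hall and Kulatilaka \cite{hk}, respectively.

\begin{theorem}\label{torsion}
A torsion pro-$p$ group is locally finite. An infinite locally finite group contains an infinite abelian subgroup.
\end{theorem}

The usual properties of coprime actions carry over to profinite groups (see \cite[Lemma 2.3]{sz} and \cite[Ch.~5 and 6]{go}).

\begin{lemma}\label{cc}
Let a profinite group $A$ act on a profinite group $K$ of coprime order.
\begin{enumerate}
\item[(i)] $K=[K,A]C_K(A)$, and this product is direct if $K$ is abelian.
\item[(ii)] $[K,A,A]=[K,A]$.
\item[(iii)] If $N$ is normal and $A$-invariant, then $C_K(A)$ maps onto $C_{K/N}(A)$.
\item[(iv)] For each prime $q$, some Sylow $q$-subgroup of $K$ is $A$-invariant.
\end{enumerate}
\end{lemma}

We use Khukhro's theorem \cite{khu} in its profinite form (see \cite[Section 5]{sz}).

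\begin{theorem}\label{khu}
Suppose that a group $\langle a\rangle$ of prime order $q\neq p$ acts on a pro-$p$ group $P$ and that $C_P(a)$ has finite rank. Then $P$ has a nilpotent normal subgroup $N$ such that $P/N$ has finite rank.
\end{theorem}

The next result is due to Kov\'acs \cite{kov} in the soluble case, and to Guralnick \cite{gu} and Lucchini \cite{lu} in general. Only the general case depends on the classification.

\begin{theorem}\label{kov}
If all Sylow subgroups of a profinite group $K$ have rank at most $s$, then $K$ has rank at most $s+1$.
\end{theorem}

A prosoluble group has finite Fitting height if it has a finite normal series with pronilpotent factors. Equivalently, its finite quotients have bounded Fitting height.

\begin{lemma}\label{fit}
Let $K$ be a prosoluble group. Suppose that either $K$ has finite rank, or a group $\langle a\rangle$ of prime order acts coprimely on $K$ with $C_K(a)$ of finite rank. Then $K$ has finite Fitting height, and $C_K(F(K))\leq F(K)$.
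\end{lemma}

\begin{proof}
The Fitting height of a finite soluble group is bounded in terms of its rank \cite[Lemma 4.1]{shu}. This settles the first case. By Thompson's theorem \cite{tho}, the Fitting height of a finite soluble group with a coprime automorphism of prime order is bounded in terms of that of the fixed point subgroup. Together with Lemma \ref{cc}(iii), this settles the second case.

Put $C=C_K(F(K))$ and $Z=C\cap F(K)$. If $C\neq Z$, then $F(C/Z)\neq1$. The preimage of $F(C/Z)$ is normal in $K$, and it is pronilpotent because $Z$ is central in $C$. Hence it lies in $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{tate}
If the Sylow $p$-subgroups of a profinite group $K$ are finitely generated, then $K$ has an open normal subgroup $U$ such that $U/O_{p'}(U)$ is pro-$p$. In particular, if the Sylow 2-subgroups are finitely generated, then $K$ is virtually prosoluble.
\end{lemma}

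\begin{proof}
Let $P$ be a Sylow $p$-subgroup. As $\Phi(P)$ is open in $P$, there is an open normal subgroup $U$ with $U\cap P\leq\Phi(P)$. By Tate's theorem \cite[Satz IV.4.7]{hu}, a normal subgroup of a finite group that meets a Sylow $p$-subgroup inside its Frattini subgroup has a normal $p$-complement. Apply this to $U/M$ for the open normal subgroups $M\leq U$ of $K$. The last assertion follows from \cite{ft}.
\end{proof}

We need some facts from \cite[Ch.~4, 5 and 9]{ddms}. A pro-$p$ group $P$ of finite rank has an open characteristic uniform subgroup $U$. This subgroup is torsion-free, has rank $d=\dim P$, and carries a natural structure of a Lie algebra over $\Z_p$ with additive group $\Z_p^d$. A subgroup of $P$ is open if and only if it has dimension $d$. Finally, $\mathrm{Aut}(P)$ is virtually a pro-$p$ group of finite rank \cite[Theorem 5.7]{ddms}.

\begin{lemma}\label{dim}
There is a nondecreasing function $f$ such that $\dim P\leq f(t(P))$ for all primes $p$ and all pro-$p$ groups $P$ of finite rank.
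\end{lemma}

\begin{proof}
Put $t=t(P)$ and $L=\Q_p\otimes U$, with $U$ as above. By the Campbell--Hausdorff formula, an $n$-dimensional abelian subalgebra of $L$ meets $U$ in a subgroup isomorphic to $\Z_p^n$. So abelian subalgebras of $L$ have dimension at most $t$. Cartan subalgebras of a Levi factor are abelian, and therefore the dimension of the Levi factor is bounded in terms of $t$.

Let $R$ be the radical of $L$, let $N$ be the nilradical of $R$, and let $B$ be a maximal abelian ideal of $N$. Then $C_N(B)=B$ and $C_R(N)\leq N$. Hence $\dim N\leq t+t^2$ and $\dim R\leq\dim N+(\dim N)^2$.
\end{proof}

\begin{lemma}\label{adj}
Let $P$ be a pro-$p$ group of finite rank and dimension $d$.
\begin{enumerate}
\item[(i)] $P$ has a normal subgroup $C$ which centralizes an open subgroup of $P$ and for which $P/C$ has rank at most $3d^2$.
\item[(ii)] If $p>d+1$ and $P$ has no nontrivial finite characteristic subgroup, then $P$ is torsion-free of rank at most $d+3d^2$.
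\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=C_P(U)$. The action on the Lie algebra $U$ embeds $P/C$ in $GL_d(\Z_p)$. The kernel of reduction modulo $p^2$ in $GL_d(\Z_p)$ is uniform of rank $d^2$, while $p$-subgroups of $GL_d(\Z/p^2\Z)$ have order at most $p^{2d^2}$. This proves (i).

The subgroup $C\cap U$ is open and central in $C$, so $C'$ is finite by Schur's theorem. Thus the torsion elements of $C$ form a finite subgroup, which is characteristic in $P$. In the situation of (ii) it is trivial, so $C\cong\Z_p^s$ with $s\leq d$. It remains to note that $GL_d(\Z_p)$ has no elements of order $p$ when $p-1>d$.
\end{proof}

The last lemma of this section is responsible for the optimal bound in Theorem \ref{main3}. Its proof uses Gasch\"utz's method of counting complements \cite{ga}.

\begin{lemma}\label{gen}
Let $H$ be a finite soluble group with $r$-generated normal subgroups $K_1$ and $K_2$ of coprime indices. Then $H$ is $r$-generated.
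\end{lemma}

\begin{proof}
Let $H$ be a counterexample of least order. We have $H=K_1K_2$. If $K_1\cap K_2=1$, then $H$ is a direct product of $r$-generated groups of coprime orders, and so is $r$-generated. Hence $K_1\cap K_2$ contains a minimal normal subgroup $M$ of $H$, which is an abelian $\ell$-group for some prime $\ell$. By minimality, $H=\langle h_1,\dots,h_r\rangle M$ for some $h_i$. For any $m_i\in M$ the subgroup $\langle h_1m_1,\dots,h_rm_r\rangle$ is proper, so it is a complement to $M$. A complement meets each coset of $M$ only once. Thus $M$ has at least $|M|^r$ complements in $H$.

We now choose $K\in\{K_1,K_2\}$. If $M$ is not central in $H$, take $K$ that does not centralize $M$; then $C_M(K)=1$. If $M$ is central, take $K$ of index prime to $\ell$. For each complement $X$ to $M$ in $H$, the subgroup $X\cap K$ is a complement to $M$ in $K$, and it determines $X$. Indeed, in the first case
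$$N_M(X\cap K)=C_M(X\cap K)=C_M(K)=1,$$
whence $X=N_H(X\cap K)$. In the second case $H=M\times X$, and $X/(X\cap K)=O_{\ell'}(H/(X\cap K))$.

So $M$ has at least $|M|^r$ complements in $K$. Write $K=\langle k_1,\dots,k_r\rangle$. Each of these complements has the form $\langle k_1m_1,\dots,k_rm_r\rangle$ with $m_i\in M$ not all trivial. There are fewer than $|M|^r$ such tuples, a contradiction.
\end{proof}

\section{Auxiliary results}

Here we prove the lemmas on Sylow subgroups that are shared by Theorems \ref{main2} and \ref{main4}.

\begin{remark}\label{lf}
If all nontrivial elements of $G$ have centralizers of finite rank, then the locally finite $p$-subgroups of $G$ are finite. Otherwise Theorem \ref{torsion} would give an infinite abstract abelian torsion $p$-subgroup. Its closure is an abelian pro-$p$ group of finite rank, and such a group has finite torsion subgroup. Similarly, if the centralizers are virtually torsion-free, as in \cite[Theorem 1.1]{sz}, then all locally finite subgroups of $G$ are finite.
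\end{remark}

The chain of fixed point subgroups in the next proof was also used in \cite{sz}. In our setting its terms need not have bounded rank a priori, so we compare their dimensions.

\begin{lemma}\label{key}
Let $A\cong\Z_q$ act on a pro-$p$ group $P$, where $p\neq q$. Suppose that $C_P(a)$ has finite rank for each $1\neq a\in A$, that $t(P)$ is finite, and that all locally finite subgroups of $P$ are finite. Then $P$ has finite rank.
\end{lemma}

\begin{proof}
The subgroups $P_n=C_P(A^{q^n})$ have finite rank and form an ascending chain. If $N$ is an $A$-invariant open normal subgroup of $P$, then some $A^{q^n}$ acts trivially on $P/N$, and $P=NP_n$ by Lemma \ref{cc}(iii). So the union of the $P_n$ is dense. By Lemma \ref{dim} their dimensions are bounded. Hence there is $m$ such that $P_m$ is open in $P_n$ for all $n\geq m$.

Put $B=A^{q^m}$ and $D_n=[P_n,B]$ for $n\geq m$. We claim that $D_n$ is finite. Let $M\leq P_m$ be an open normal subgroup of $P_n$. The centralizer of $M$ in $P_n\rtimes B$ is normal and contains $B$, so it contains $D_n$. Thus $D_n\cap M$ is open and central in $D_n$, and $D_n'$ is finite by Schur's theorem. By Lemma \ref{cc}(i),(ii), the group $B$ has no nontrivial fixed points on $D_n/D_n'$. But it fixes the image of $D_n\cap M$, which is open. Therefore $D_n/D_n'$ is finite, and the claim follows.

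The union $D$ of the ascending chain of the $D_n$ is locally finite, hence finite. By Lemma \ref{cc}(i) we have $P_n=D_nP_m$ for $n\geq m$. So the closed set $DP_m$ is dense in $P$, and $P_m$ has finite index in $P$.
\end{proof}

\begin{lemma}\label{many}
Let $G$ be a profinite group. Let $\sigma$ be the set of primes $q$ for which the Sylow $q$-subgroups of $G$ are finitely generated and have a nontrivial finite characteristic subgroup. If $\sigma$ is infinite, then $G$ has an infinite locally finite subgroup.
\end{lemma}

\begin{proof}
It is enough to show that each finite $\sigma$-subgroup $E$ lies in a larger one. Put $\pi=\pi(E)$. Applying Lemma \ref{tate} to the primes in $\pi$ and taking intersections, we find normal subgroups $H\leq U$ of $G$ such that $U$ is open, $U/H$ is pro-$\pi$ and $H$ is pro-$\pi'$. Choose $q\in\sigma\setminus\pi$ not dividing $|G:U|$. The Sylow $q$-subgroups of $G$ lie in $H$, and by Lemma \ref{cc}(iv) one of them is normalized by $E$. If $T$ is a nontrivial finite characteristic subgroup of it, then $TE$ is a finite $\sigma$-subgroup larger than $E$.
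\end{proof}

The next two lemmas reduce our theorems to groups whose Sylow subgroups have finite rank. The Frattini arguments in them are adapted from \cite[Section 3]{shu} and \cite[Lemma 3.5]{sz}, respectively.

\begin{lemma}\label{syl1}
Let $G$ be as in Theorem \ref{main2}, with $t(G)$ finite. Then all Sylow subgroups of $G$ have finite rank.
\end{lemma}

\begin{proof}
Fix a prime $p$. There is an open normal subgroup $N$ whose index is divisible by a prime $q\neq p$. It suffices to show that a Sylow $p$-subgroup $P$ of $N$ has finite rank. Since $G=N\,N_G(P)$, the subgroup $P$ is normalized by a $q$-element $a$ whose order is either infinite or equal to $q$.

In the first case Lemma \ref{key} applies, in view of Remark \ref{lf}. In the second case Theorem \ref{khu} gives a nilpotent normal subgroup $M$ of $P$ with $P/M$ of finite rank. If $M\neq1$, then $M$ centralizes a nontrivial element, so $M$ has finite rank too.
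\end{proof}

\begin{lemma}\label{syl2}
Let $G$ be as in Theorem \ref{main4}, and assume that $G$ is not virtually pro-$p$ for any prime $p$. Then $t(G)\leq r$ and all Sylow subgroups of $G$ have finite rank.
\end{lemma}

\begin{proof}
A subgroup isomorphic to $\Z_p^{r+1}$ would centralize an element of infinite order, although none of its open subgroups is $r$-generated. So $t(G)\leq r$.

Suppose that a Sylow $p$-subgroup $P$ has infinite rank. Assume first that for some $q\neq p$ the Sylow $q$-subgroups are infinite. Choose open normal subgroups $N_1\geq N_2\geq\cdots$ such that the $q$-part of $|G:N_i|$ tends to infinity. The normalizers $K_i=N_G(P\cap N_i)$ form an ascending chain, and $G=N_iK_i$. Choose Sylow $q$-subgroups $Q_i$ of $K_i$ with $Q_1\leq Q_2\leq\cdots$. Their union is infinite. Since $P\cap N_i$ has infinite rank, Lemma \ref{key} shows that $Q_i$ is torsion. By Theorem \ref{torsion} the union of the $Q_i$ is locally finite, a contradiction.

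Thus the Sylow $q$-subgroups are finite for all $q\neq p$. Infinitely many of them are nontrivial, because $G$ is not virtually pro-$p$. This contradicts Lemma \ref{many}.
\end{proof}

\begin{lemma}\label{tf}
Let $G$ be a profinite group without infinite locally finite subgroups. If $t(G)$ is finite and all Sylow subgroups have finite rank, then $G$ has finite rank and is virtually torsion-free.
\end{lemma}

\begin{proof}
By Lemma \ref{dim} the Sylow subgroups have dimension at most $d=f(t(G))$. By Lemmas \ref{many} and \ref{adj}(ii), for all but finitely many $p$ the Sylow $p$-subgroups are torsion-free of rank at most $d+3d^2$. In particular, the ranks of all Sylow subgroups are bounded. Lemma \ref{tate} and the soluble case of Theorem \ref{kov} now show that $G$ has finite rank.

For each of the finitely many remaining primes, a Sylow subgroup is virtually torsion-free. So some open normal subgroup of $G$ has only torsion-free Sylow subgroups, and is therefore torsion-free.
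\end{proof}

\section{Theorem \ref{main1}}

The group $G$ will be the inverse limit of a tower $G_{n+1}=V_{n+1}\rtimes G_n$, where each $V_n$ is a free $\Z_{p_n}$-module of finite rank. We will arrange that each nontrivial element of $G$ acts without nontrivial fixed points on all but finitely many of the $V_n$.

In this section a representation of a profinite group $K$ means a nonzero finite-dimensional complex representation with open kernel. Call a subset $X\subseteq K$ \emph{admissible in $K$} if for every positive integer $e$ there is a representation $\rho$ of $K$ such that $1$ is not an eigenvalue of $\rho(x^e)$ for any $x\in X$.

\begin{lemma}\label{tensor}
Let $N$ be a normal subgroup of $K$. Suppose that $X\subseteq N$ is admissible in $K$ and that $Y$ is admissible in $K/N$. Then the union of $X$ and the full preimage of $Y$ is admissible in $K$.
\end{lemma}

\begin{proof}
Given $e$, choose a representation $\rho$ of $K$ for the set $X$ and the integer $e$, and let $s=|\rho(K)|$. Then choose a representation $\tau$ of $K/N$ for the set $Y$ and the integer $es$, and regard it as a representation of $K$. We check that $\rho\otimes\tau$ is as required.

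If $x\in X$, then $x^e$ acts as $\rho(x^e)\otimes1$, which does not have eigenvalue $1$. If $yN\in Y$, then $y^{es}$ acts as $1\otimes\tau(y^{es})$. So $y^{es}$ fixes no nonzero vector, and neither does $y^e$.
\end{proof}

\begin{lemma}\label{exh}
Let $V\cong\Z_p^d$ be a normal subgroup of $K$ with open centralizer. Then $V\setminus\{1\}$ is the union of an ascending chain $X_1\subseteq X_2\subseteq\cdots$ of sets admissible in $K$.
\end{lemma}

\begin{proof}
First let $K=V$ and use induction on $d$, the case $d=0$ being trivial. Let $N\cong\Z_p$ be a direct factor of $V$. The set $N\setminus N^{p^k}$ is admissible in $V$. Indeed, if $p^j$ is the $p$-part of $e$, one can take a linear character of $V$ whose restriction to $N$ has order $p^{k+j}$. Let $Y_k$ be the union of this set and the preimage of the $k$th set of a chain for $V/N$. By Lemma \ref{tensor}, the $Y_k$ form a chain as required for $V$.

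In the general case let $X_k$ consist of those $v\in V$ all of whose $K$-conjugates lie in $Y_k$. Each $v\in V$ has finitely many conjugates, so the $X_k$ exhaust $V\setminus\{1\}$. Given $e$, choose a representation $\rho$ of $V$ for the set $Y_k$ and the integer $e$. Take an open normal subgroup $U$ of $K$ with $U\cap V\leq\ker\rho$. View $\rho$ as a representation of $VU/U$ and induce it to $K/U$. The resulting representation restricts to $V$ as a sum of $K$-conjugates of $\rho$. Hence $1$ is not an eigenvalue of $v^e$ on it for any $v\in X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a sequence $p_1,p_2,\dots$ whose set of terms is $\pi$ and in which $p_1$ occurs only once. If $\pi$ is infinite, choose it without repetitions.

\medskip\noindent\emph{Construction.}
Put $G_1=V_1=\langle a\rangle\cong\Z_{p_1}$. Suppose that we have defined $G_i=V_i\rtimes G_{i-1}$ for $2\leq i\leq n$, where $V_i\cong\Z_{p_i}^{d_i}$ and $G_{i-1}$ acts on $V_i$ through a finite quotient. Thus each $G_i$ is both a subgroup and a quotient of $G_n$. As soon as $G_i$ is defined, we use Lemma \ref{exh} to fix a chain $X_{i,1}\subseteq X_{i,2}\subseteq\cdots$ of sets admissible in $G_i$ with union $V_i\setminus\{1\}$.

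Choose $1\neq z_n\in V_1$ acting trivially on $V_2,\dots,V_n$. Then $z_n$ is central in $G_n$. Take $k=k(n)\geq n$ such that $z_n\in X_{1,k}$. Let $Y_n$ be the set of those $g\in G_n$ whose image in $G_i$ lies in $X_{i,k}$ for some $i\leq n$. Note that $z_n\in Y_n$. Applying Lemma \ref{tensor} successively to $G_2,\dots,G_n$, we see that $Y_n$ is admissible in $G_n$. In particular, there is a representation $\rho$ of $G_n$ in which no element of $Y_n$ has eigenvalue $1$.

As $\rho$ has finite image, it can be realized over a number field. Restrict scalars to $\Q$ and choose an invariant lattice $M$. For $g\in Y_n$ the determinant of $g-1$ on $M$ is the norm of $\det(\rho(g)-1)$, so it is nonzero. Let $V_{n+1}$ be the $G_n$-submodule of $M\otimes\Z_{p_{n+1}}$ generated by some nonzero vector $v_{n+1}$. It is a free $\Z_{p_{n+1}}$-module of finite rank $d_{n+1}\geq1$, on which $G_n$ acts through a finite quotient. Writing it multiplicatively, we have
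\begin{equation}\label{fpf}
C_{V_{n+1}}(g)=1\quad\text{for all }g\in Y_n.
\end{equation}
Set $G_{n+1}=V_{n+1}\rtimes G_n$, and let $G$ be the inverse limit of the $G_n$. The groups $G_n$ also embed in $G$ in the natural way. We write $g_n$ for the image of $g\in G$ in $G_n$.

By induction, each $G_n$ is torsion-free, soluble, virtually abelian and of finite rank. So $G$ is torsion-free and prosoluble, and $\pi(G)=\pi$. If $\pi=\{p,q\}$ and $p_1=q$, then the kernel of $G\to G_1$ is a pro-$p$ group. If $\pi$ is infinite, then $V_n$ is a Sylow $p_n$-subgroup of $G$.

\medskip\noindent\emph{Centralizers.}
Let $1\neq g\in G$, and let $i$ be least with $g_i\neq1$. Then $g_i\in V_i$, so $g_i\in X_{i,m}$ for some $m\geq i$. Hence $g_n\in Y_n$ for all $n\geq m$. We claim that the projection $G\to G_m$ is injective on $C_G(g)$.

Suppose that $1\neq h\in C_G(g)$ and $h_m=1$. There is $n\geq m$ with $h_n=1$ and $h_{n+1}\neq1$. Then $h_{n+1}$ is a nontrivial element of $V_{n+1}$ commuting with $g_{n+1}$. But $g_{n+1}$ acts on $V_{n+1}$ as $g_n$ does, contrary to \eqref{fpf}. Thus $C_G(g)$ embeds in $G_m$, and (i) follows.

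\medskip\noindent\emph{Proof of} (ii).
Let $g$ and $m$ be as above, and take $1\neq v\in V_{m+1}\leq G$. The commutator $[v,g]$ has trivial image in $G_m$, and by \eqref{fpf} its image in $G_{m+1}$ is nontrivial. So it does not commute with $g$. It follows that $G$ has no nontrivial abelian normal subgroups. Being infinite, $G$ is not virtually soluble.

Suppose that the numbers $d_n$ are bounded. By Zassenhaus's theorem, soluble linear groups of bounded degree have bounded derived length. So some term $G^{(s)}$ of the derived series has the property that its image in $G_n$ centralizes $V_{n+1}$ for every $n$. By \eqref{fpf} this forces $G^{(s)}=1$, a contradiction. Hence the subgroups $V_n$ have unbounded rank, and $G$ has infinite rank. As $G$ contains both $\Z_{p_1}$ and $\Z_{p_2}$, it is not virtually pro-$p$ for any $p$.

\medskip\noindent\emph{Generators.}
Put $b_1=1$ and $b_{n+1}=b_nv_{n+1}$. These elements define an element $b\in G$. We show by induction that $G_n=\langle a,b_n\rangle$, which gives $G=\langle a,b\rangle$.

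Let $H=\langle a,b_{n+1}\rangle$. By induction $H$ maps onto $G_n$, so $H\cap V_{n+1}$ is a submodule of $V_{n+1}$. Since $z_n\in\langle a\rangle$ is central in $G_n$, this submodule contains $[b_{n+1},z_n]=[v_{n+1},z_n]$, and the map $v\mapsto[v,z_n]$ is an endomorphism of the module $V_{n+1}$. This map is onto, by \eqref{fpf} and Lemma \ref{cc}(i), because $p_1\neq p_{n+1}$. So $[v_{n+1},z_n]$ generates the module $V_{n+1}$, and $H=G_{n+1}$.
\end{proof}

\section{Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly $t(G)$ does not exceed the rank of $G$. Conversely, assume that $t(G)$ is finite. By Lemma \ref{syl1}, all Sylow subgroups of $G$ have finite rank. If $G$ is torsion-free, then it has finite rank by Lemma \ref{tf}.

So let $x\in G$ be an element of prime order $p$. By Lemma \ref{tate} there is an open normal prosoluble subgroup $U$ such that $U/H$ is pro-$p$, where $H=O_{p'}(U)$. If $H=1$, then $U$ is an open pro-$p$ subgroup of finite rank, and we are done.

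Suppose that $H\neq1$. The group $\langle x\rangle$ acts coprimely on $H$, and $C_H(x)$ has finite rank. By Lemma \ref{fit} there is a prime $q$ such that $Q=O_q(H)\neq1$. The subgroup $Q$ is normal in $G$ and has finite rank. Hence $G/C_G(Q)$, which embeds in $\mathrm{Aut}(Q)$, has finite rank. By hypothesis $C_G(Q)$ has finite rank as well, and therefore so does $G$.
\end{proof}

\section{Theorems \ref{main3} and \ref{main4}}

The use of two Sylow subgroups of $F(G)$ in the next proof follows \cite[Section 4]{shu}. The last step, where \cite{shu} appeals to Theorem \ref{kov}, is replaced by Lemma \ref{gen}.

\begin{proof}[Proof of Theorem \ref{main3}]
The centralizers of nontrivial elements have finite rank, and $t(G)\leq r$ by the argument at the start of the proof of Lemma \ref{syl2}. By Theorem \ref{main2}, $G$ is pro-$p$ or has finite rank.

Assume that $G$ is not virtually pro-$p$ for any $p$. Then $G$ has finite rank, and by Lemma \ref{tate} we may pass to an open subgroup and assume that $G$ is prosoluble. Put $F=F(G)$. By Lemma \ref{fit} we have $C_G(F)\leq F$. If $F$ were a pro-$p$ group, then $G/C_G(F)\leq\mathrm{Aut}(F)$ would be virtually pro-$p$, and so would $G$. Hence there are distinct primes $p_1,p_2$ with $O_{p_i}(G)\neq1$.

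Let $C_i=C_G(O_{p_i}(G))$ for $i=1,2$. Then $C_i$ is normal and virtually of rank at most $r$, while $G/C_i$ is virtually pro-$p_i$. Choose an open normal subgroup $U$ of $G$ such that, for both values of $i$, the group $U\cap C_i$ has rank at most $r$ and $U/(U\cap C_i)$ is pro-$p_i$.

Let $K\leq U$, and let $H$ be a finite quotient of $K$. The images of $K\cap C_1$ and $K\cap C_2$ in $H$ are $r$-generated normal subgroups of coprime indices. By Lemma \ref{gen}, $H$ is $r$-generated. It follows that $K$ is $r$-generated, so $U$ has rank at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Assume that $G$ is not virtually pro-$p$ for any $p$. By Lemmas \ref{syl2} and \ref{tf}, it has an open torsion-free subgroup $U$. All nontrivial elements of $U$ have infinite order, so Theorem \ref{main3} applies to $U$. It gives an open subgroup of $U$ of rank at most $r$.
\end{proof}

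\begin{remark}
The hypothesis on locally finite subgroups cannot be omitted from Theorem \ref{main4}, even if we do not ask for the open subgroup to be torsion-free. Choose distinct primes $q_i\equiv1\pmod{p^i}$, and let $C$ be the Cartesian product of cyclic groups of orders $q_i$. Let $\Z_p$ act on the $i$th factor as a group of automorphisms of order $p^i$, and put $G=C\rtimes\Z_p$. An element with nontrivial $p$-part has centralizer that is virtually $\Z_p$. Any other element of infinite order lies in $C$ and has centralizer $C$, which is procyclic. However, $G$ is neither virtually procyclic nor virtually a pro-$\ell$ group for any prime $\ell$.
\end{remark}

It remains to bound the rank under the hypothesis of \cite{shu}.

\begin{proof}[Proof of Corollary \ref{corr}]
By Theorem \ref{main3}, $G$ has finite rank. Let $P$ be a nontrivial Sylow subgroup of $G$. If $P$ is finite, then it has nontrivial centre, so its rank is at most $r$. Suppose that $P$ is infinite. Since $t(P)\leq r$, Lemma \ref{dim} gives $\dim P\leq f(r)$. The subgroup $C$ of Lemma \ref{adj}(i) centralizes a nontrivial element, so it has rank at most $r$. Hence $P$ has rank at most $r+3f(r)^2$. By Theorem \ref{kov}, the rank of $G$ is at most $r+3f(r)^2+1$.
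\end{proof}

\end{document}
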